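# An elementary proof of the Bell–Ferguson–Lundberg commutator bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell, Ferguson and Lundberg bounded the self-commutator of an analytic Toeplitz operator on the Bergman space from below, in terms of the first Dirichlet eigenvalue and the torsional rigidity of the image surface. Their eigenvalue bound rests on the Payne–Rayner inequality on that surface. We give a short, self-contained proof of both bounds, with the same constants, using truncation, the Cauchy–Pompeiu formula and Cauchy–Schwarz. It needs no eigenfunction, coarea formula, symmetrization or isoperimetric inequality. It also removes the hypotheses of local univalence and boundary regularity.

## 1. The theorem

Let $G\subset\mathbb C$ be a bounded domain and $\phi$ a nonconstant bounded analytic function on $G$. Let $Tf=\phi f$ on the Bergman space $A^2(G)$; boundedness of $\phi$ is necessary for $T$ to act on this space. For functions, $\|\cdot\|$ is the norm of $L^2(G,dA)$. The area of a plane set $E$ is $|E|$.

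As in [3], the Riemann surface $G_\phi$ is $G$ with the metric $|\phi'||dz|$, so we identify its subsets with subsets of $G$. Its area measure is
$$dm=|\phi'|^2\,dA,$$
and its Dirichlet integral is the Euclidean one. We assume that $\operatorname{Area}(G_\phi)=m(G)$ is finite, since otherwise the bounds say nothing.

For a nonempty open set $W\subset G$, let $\mathcal L(W)$ be the set of nonnegative Lipschitz functions with compact support in $W$. The first Dirichlet eigenvalue and the torsional rigidity of $W$, as a subset of $G_\phi$, are
$$
\lambda_W=\inf_{0\ne u\in\mathcal L(W)}\frac{\|\nabla u\|^2}{\int u^2\,dm},
\qquad
\rho_W=\sup_{0\ne u\in\mathcal L(W)}\frac{4\left(\int u\,dm\right)^2}{\|\nabla u\|^2}.
$$
These are the usual quantities. A $C^1$ test function $\psi$ that merely vanishes on $\partial W$ is accounted for by taking $u=(|\psi|-\varepsilon)_+$ and letting $\varepsilon\downarrow0$.

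**Theorem.** *For every nonempty open set $W\subset G_\phi$,*
$$
\big\|[T^*,T]\big\|\ \ge\ \frac{\rho_W}{\operatorname{Area}(G_\phi)}\ \ge\ \frac{16\pi}{\lambda_W^2\operatorname{Area}(G_\phi)}.
$$

Taking the supremum over $W$, or taking $W=G_\phi$, gives all the assertions of Theorems 1.1 and 1.2 of [3].

### Previous proofs

Bell, Ferguson and Lundberg [3] proved both bounds for $W$ with piecewise $C^1$ boundary. For the eigenvalue bound, their Theorem 1.1, they also assumed $\phi$ locally univalent.

The torsion bound is the easy one. It is obtained in [3] by duality, and shorter accounts for $\phi(z)=z$ appear in Olsen–Reguera [9, §5] and Fleeman–Khavinson [6, §4].

The difficulty lies in the eigenvalue bound, to which I know two earlier routes.

1. The proof in [3] applies the Payne–Rayner inequality [10],
$$\lambda_W\Big(\int\psi\,dm\Big)^2\ge4\pi\int\psi^2\,dm,$$
to the first eigenfunction $\psi$ of $W$. This requires the existence, positivity and regularity of $\psi$. The standard proof of the inequality then uses Sard's theorem, the coarea formula and the isoperimetric inequality on the surface to derive a differential inequality along the level curves of $\psi$. See Carroll–Ratzkin [5, §3].

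2. For univalent $\phi$, one can combine the torsion bound with Kohler-Jobin's inequality [8] for plane domains, $\rho\lambda^2\ge\pi j_0^4/2\approx16.72\pi$, where $j_0$ is the first positive zero of $J_0$. This improves the constant of [3], but it adds a special rearrangement to the same level-set machinery. See [4] and, for a recent treatment, [2].

### What is new

We replace these inequalities by two truncation arguments, neither of which I have found in the literature.

- Step 2 proves Saint-Venant's inequality on $G_\phi$, branch points allowed, by truncating a function before applying the Cauchy–Pompeiu formula.
- Step 3 turns any test function for $\lambda_W$ into an explicit test function for $\rho_W$, which gives exactly the constant $16\pi$.

No boundary value problem is solved and no integral over a level curve is taken. As a result, neither local univalence nor regularity of $\partial W$ is needed. Step 1 is the known argument for the torsion bound, with the duality removed.

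## 2. Proof

Besides the Cauchy–Pompeiu formula, we use three elementary facts.

**(a) Truncation.** If $u$ is real and Lipschitz and $t\in\mathbb R$, then almost everywhere
$$|\bar\partial u|=\tfrac12|\nabla u|,\qquad \nabla(u-t)_+=\mathbf 1_{\{u>t\}}\nabla u,\qquad \nabla\min(u,t)=\mathbf 1_{\{u<t\}}\nabla u.$$
In particular, $\nabla u=0$ almost everywhere on $\{u=t\}$.

**(b) Change of variables.** For Borel $f\ge0$,
$$\int_G f\,dm=\int_{\mathbb C}\ \sum_{\phi(a)=\zeta}f(a)\,dA(\zeta).$$
In particular, $|\phi(U)|\le m(U)$ for open $U\subset G$.

**(c) Symmetry.** For a finite Borel measure $\nu$ on $G$ and a continuous real function $u$,
$$\int\nu\{u>u(z)\}\,d\nu(z)\le\tfrac12\,\nu(G)^2.$$
Indeed, the left side is the product measure of $\{(z,z'):u(z')>u(z)\}$. Swapping $z$ and $z'$ gives a disjoint set of the same measure.

### Step 1. The first inequality

Since $\|\phi'\|^2=m(G)<\infty$, we have $\phi'\in A^2(G)$. Put
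$$F=\bar\phi\,\phi'-T^*\phi'.$$
The function $T^*\phi'$ is the orthogonal projection of $\bar\phi\phi'$ onto $A^2(G)$. By Pythagoras,
$$
\|F\|^2=\|T\phi'\|^2-\|T^*\phi'\|^2=\langle[T^*,T]\phi',\phi'\rangle\le\big\|[T^*,T]\big\|\,m(G).
$$
Also $\bar\partial F=|\phi'|^2$. So for $u\in\mathcal L(W)$, integration by parts gives
$$
\int u\,dm=-\int F\,\bar\partial u\,dA\le\tfrac12\|F\|\,\|\nabla u\|.
$$
Hence $\rho_W\le\|F\|^2\le\|[T^*,T]\|\,m(G)$.

### Step 2. Saint-Venant's inequality on $G_\phi$

We show that every $w\in\mathcal L(G)$ satisfies
$$
\int w\,dm\le\frac{m\{w>0\}}{\sqrt{8\pi}}\,\|\nabla w\|. \tag{1}
$$

We first recall, with its proof, an estimate of Ahlfors and Beurling [1]. For a bounded measurable set $E\subset\mathbb C$ and $p\in\mathbb C$,
$$
\left|\int_E\frac{dA(\zeta)}{\zeta-p}\right|\le\sqrt{\pi|E|}. \tag{2}
$$
After a translation and a rotation, the left side is $\int_E\operatorname{Re}(1/\zeta)\,dA$. Among sets of area $\pi r^2$, this integral is largest for the superlevel set $\{\operatorname{Re}(1/\zeta)>1/(2r)\}$, which is the disc $|\zeta-r|<r$. In polar coordinates its value there is $\int_{-\pi/2}^{\pi/2}2r\cos^2\theta\,d\theta=\pi r$. This proves (2).

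Now fix $\zeta\in\mathbb C$. Near $\operatorname{supp}w$, the function $\phi'/(\zeta-\phi)$ is an analytic function plus $\sum 1/(a-z)$. The sum runs over the finitely many roots $a\in\operatorname{supp}w$ of $\phi(a)=\zeta$, with multiplicity. So for Lipschitz $\psi$ supported in $\operatorname{supp}w$, the Cauchy–Pompeiu formula $\psi(a)=\frac1\pi\int\frac{\bar\partial\psi(z)}{a-z}\,dA(z)$ gives
$$
\sum_{\phi(a)=\zeta}\psi(a)=\frac1\pi\int_G\frac{\phi'(z)\,\bar\partial\psi(z)}{\zeta-\phi(z)}\,dA(z).
$$

Apply this to $\psi=\min(w,M)$, where $M$ is the largest value of $w$ on $\phi^{-1}(\zeta)$, and $M=0$ if that set is empty. Then $\psi=w$ on $\phi^{-1}(\zeta)$, and $\bar\partial\psi=\mathbf 1_{\{w<M\}}\bar\partial w$ by (a). Moreover, $w(z)<M$ exactly when $\zeta$ belongs to
$$E_z:=\phi\big(\{w>w(z)\}\big).$$
Therefore
$$
\sum_{\phi(a)=\zeta}w(a)=\frac1\pi\int_G\phi'(z)\,\bar\partial w(z)\,\frac{\mathbf 1_{E_z}(\zeta)}{\zeta-\phi(z)}\,dA(z).
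$$

Integrate over $\zeta$. Fubini's theorem applies because the set $\{(z,\zeta):\zeta\in E_z\}$ is open and bounded, and $\phi'\bar\partial w$ is bounded. By (b), the left side becomes $\int w\,dm$, and $|E_z|\le m\{w>w(z)\}$. Using (2) and then Cauchy–Schwarz, we get
$$
\begin{aligned}
\int w\,dm
&\le\frac1{2\sqrt\pi}\int_{\{w>0\}}|\nabla w(z)|\,|\phi'(z)|\,\sqrt{m\{w>w(z)\}}\;dA(z)\\
&\le\frac{\|\nabla w\|}{2\sqrt\pi}\left(\int_{\{w>0\}}m\{w>w(z)\}\,dm(z)\right)^{1/2}.
\end{aligned}
$$
By (c), applied to the restriction of $m$ to $\{w>0\}$, the last integral is at most $\frac12m\{w>0\}^2$. This proves (1).

### Step 3. The second inequality

Given a nonzero $u\in\mathcal L(W)$, define
$$
g(t)=\|\nabla(u-t)_+\|,\qquad v(z)=\int_0^{u(z)}g(t)\,dt.
$$
With $d\nu=|\nabla u|^2dA$, fact (a) shows that $g(t)^2=\nu\{u>t\}$ and that $g$ is bounded and continuous. Thus $v\in\mathcal L(W)$ and $\nabla v=g(u)\nabla u$. By (c),
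$$
\|\nabla v\|^2=\int\nu\{u>u(z)\}\,d\nu(z)\le\tfrac12\|\nabla u\|^4. \tag{3}
$$

Next write $u^2=2\int_0^\infty(u-t)_+\,dt$ and apply (1) to each function $(u-t)_+$:
$$
\int u^2\,dm\le\frac{1}{\sqrt{2\pi}}\int_0^\infty m\{u>t\}\,g(t)\,dt=\frac1{\sqrt{2\pi}}\int v\,dm. \tag{4}
$$
In particular $v\ne0$. By (3) and (4),
$$
\rho_W\ \ge\ \frac{4\left(\int v\,dm\right)^2}{\|\nabla v\|^2}\ \ge\ 16\pi\left(\frac{\int u^2\,dm}{\|\nabla u\|^2}\right)^2.
$$
Taking the supremum over $u$ gives $\rho_W\ge16\pi/\lambda_W^2$. Together with Step 1, this proves the theorem. $\qquad\blacksquare$

## 3. Remarks

**Why local univalence is unnecessary.** In [3], local univalence makes $G_\phi$ flat, and flatness is the reason given for the Payne–Rayner inequality to hold on it. For multiply connected surfaces, flatness alone is not enough. A flat cylinder of circumference $\ell$ and height $h$ has $\lambda=\pi^2/h^2$ and $\rho=\ell h^3/3$. So $\rho\lambda^2\to0$ as $h/\ell\to\infty$, whereas the Payne–Rayner inequality would force $\rho\lambda^2\ge16\pi$. Step 2 uses instead that $\phi$ is single-valued, and so it handles holes and branch points together.

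**Sources of the ideas.** The test vector $\phi'$ in Step 1 is that of [3], and the $\bar\partial$-equation for $F$ is noted for $\phi(z)=z$ in [9].

In the plane, (1) is Pólya's theorem [11]. The use of (2) in isoperimetric problems is classical; see Gamelin–Khavinson [7]. Fleeman and Khavinson [6, §5] proposed proving Saint-Venant's inequality from the Cauchy–Pompeiu formula. Their argument needs an $L^2$ version of (2), which they conjectured and which Wang and Zhang [12] recently proved. The truncation $\min(w,M)$ is what makes the elementary pointwise estimate (2) sufficient here.

The general idea of testing torsional rigidity with a function of $u$, as in Step 3, underlies Kohler-Jobin's method [8]. The explicit choice of $v$ makes her rearrangement unnecessary for the constant $16\pi$.

## References

[1] L. Ahlfors and A. Beurling, Conformal invariants and function-theoretic null-sets, *Acta Math.* 83 (1950), 101–129.

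[2] V. Amato, L. Barbato, E. Cristoforoni, A. L. Masiello, C. Nitsch, C. Trombetti and F. Villone, A unified quantitative approach to Chiti and Kohler–Jobin inequalities, arXiv:2610.31063 (2026).

[3] S. R. Bell, T. Ferguson and E. Lundberg, Self-commutators of Toeplitz operators and isoperimetric inequalities, *Math. Proc. R. Ir. Acad.* 114A (2014), 115–132; arXiv:1211.6937.

[4] L. Brasco, On torsional rigidity and principal frequencies: an invitation to the Kohler-Jobin rearrangement technique, *ESAIM Control Optim. Calc. Var.* 20 (2014), 315–338.

[5] T. Carroll and J. Ratzkin, Two isoperimetric inequalities for the Sobolev constant, *Z. Angew. Math. Phys.* 63 (2012), 855–863; arXiv:1105.2719.

[6] M. Fleeman and D. Khavinson, Approximating $\bar z$ in the Bergman space, arXiv:1509.01370 (2015).

[7] T. W. Gamelin and D. Khavinson, The isoperimetric inequality and rational approximation, *Amer. Math. Monthly* 96 (1989), 18–30.

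[8] M.-T. Kohler-Jobin, Une méthode de comparaison isopérimétrique de fonctionnelles de domaines de la physique mathématique I, *Z. Angew. Math. Phys.* 29 (1978), 757–766.

[9] J.-F. Olsen and M. C. Reguera, On a sharp estimate for Hankel operators and Putnam's inequality, *Rev. Mat. Iberoam.* 32 (2016), 495–510; arXiv:1305.5193.

[10] L. E. Payne and M. E. Rayner, An isoperimetric inequality for the first eigenfunction in the fixed membrane problem, *Z. Angew. Math. Phys.* 23 (1972), 13–15.

[11] G. Pólya, Torsional rigidity, principal frequency, electrostatic capacity and symmetrization, *Quart. Appl. Math.* 6 (1948), 267–277.

[12] G. Wang and M. Zhang, An $L^2$ Ahlfors–Beurling inequality in every dimension, arXiv:2610.37886 (2026).
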